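\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcounter{sec}
\newcommand{\boldSection}[1]{\stepcounter{sec}\begin{center}\large\bfseries \S\arabic{sec}\ #1\end{center}}
\newcommand{\F}{\mathbb F}
\newcommand{\bF}{\mathbf F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\ex}{\mathop{\mathbb E}}

\begin{document}
\begin{center}\Large\bfseries A note on linear bounds in the multilinear Bogolyubov argument for algebraic sets\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $G_1,\dots,G_k$ be finite-dimensional vector spaces over $\F_q$, and let $A\subset G_1\times\dots\times G_k$ have density $\delta>0$. We prove that if $A$ is the zero set of at most $M$ polynomials of degree at most $M$, and the characteristic is large in terms of $k$ and $M$, then $3k$ directional difference operations turn $A$ into a set containing a multilinear variety of codimension at most $6^k\lceil\log_q\delta^{-1}\rceil$. This is the bound predicted by the polynomial Bogolyubov conjecture and its multilinear analogues, and it depends on neither $M$ nor the dimensions. For $k=1$ we also prove a linear bound in every characteristic, for the points of a fixed variety over growing finite fields.
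\end{abstract}

\boldSection{Introduction}

In~\cite{GMext}, Gowers and Mili\'cevi\'c showed that a multilinear map on a multilinear variety agrees with a global multilinear map on a large subvariety. This was a step towards their quantitative inverse theorem for the uniformity norms~\cite{GMinv}. To use such a result, one must first obtain a multilinear variety from a dense set. That is the job of a Bogolyubov argument, of which the following theorems are examples.

\begin{theorem}[Hosseini, Kelley and Lovett~\cite{HKL}]\label{hkl}
If $A\subset\F_2^n$ has density $\delta$, then $8A$ contains a subspace of codimension $O(\log^2(2/\delta))$.
\end{theorem}

This improves on a bound of Sanders~\cite{Sanders}, at the cost of more summands. In several variables, the sumset is replaced by the \emph{directional difference sets}
\[D_jA=\{(x_1,\dots,u-v,\dots,x_k):(x_1,\dots,u,\dots,x_k),\ (x_1,\dots,v,\dots,x_k)\in A\},\]
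where $A\subset G_1\times\dots\times G_k$ and the difference is taken in coordinate $j$. A \emph{multilinear variety of codimension at most $d$} is the common zero set of at most $d$ forms, each multilinear in some non-empty set of the coordinates and independent of the rest. The bilinear Bogolyubov theorem is due to Bienvenu and L\^e~\cite{BL} and to Gowers and Mili\'cevi\'c~\cite{GMbil}, and it holds with the following bound.

\begin{theorem}[Hosseini and Lovett~\cite{HL}]\label{hl}
If $A\subset\F_p^n\times\F_p^n$ has density $\delta$, then a fixed composition of nine of the operations $D_1,D_2$ takes $A$ to a set that contains a bilinear variety of codimension $O(\log^{80}(2/\delta))$.
\end{theorem}

The codimension cannot be less than logarithmic. Indeed, by choosing the coordinates one at a time, we see that a multilinear variety of codimension $d$ over $\F_q$ has density at least $q^{-d}$, while a product of subspaces is unchanged by every $D_j$. The \emph{polynomial Bogolyubov conjecture} says that, with a bounded number of summands, Theorem~\ref{hkl} holds with codimension $O(\log\delta^{-1})$. The bilinear analogue was conjectured in~\cite{BL}.

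Several neighbouring problems have now been solved with bounds of the right order. They include the polynomial Freiman--Ruzsa conjecture~\cite{GGMT}, the comparison of partition rank with analytic rank~\cite{ChenYe}, and the inverse theorem for the $U^4$ norm~\cite{GP}. The polynomial Bogolyubov conjecture remains open. The first of these results gives logarithmic codimension only if the number of summands grows as $\delta\to0$, and it is shown in~\cite{HKL} that almost-periodicity in total variation cannot give it either.

In this note we prove the conjectured bound, in any number of variables, for sets defined by polynomial equations in large characteristic. Write
\[\cD=D_k^2\cdots D_1^2\,D_k\cdots D_1,\]
with the operations applied from right to left.

\begin{theorem}\label{main}
For all positive integers $k$ and $M$ there is $p_0$ with the following property. Let $\F_q$ have characteristic at least $p_0$, and let $G_1,\dots,G_k$ be finite-dimensional vector spaces over $\F_q$. Let $A\subset G_1\times\dots\times G_k$ be the common zero set of at most $M$ polynomials of degree at most $M$, and suppose that $A$ has density $\delta>0$. Then $\cD A$ contains a multilinear variety of codimension at most
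\[(6^k-4^k)\lceil\log_q\delta^{-1}\rceil.\]
\end{theorem}

\noindent The polynomials need not be homogeneous, or linear in any variable. The codimension and the number of operations are independent of $M$, and nothing depends on the dimensions of the $G_i$. When $k=1$, the theorem says that $4A-4A$ contains a subspace of codimension at most $2\lceil\log_q\delta^{-1}\rceil$.

The proof uses generic smoothness and the linearity of the fibres of the Gauss map, both of which fail in small characteristic. For $k=1$ a different argument avoids them. In particular, it applies to subsets of $\F_2^N$.

\begin{theorem}\label{smallchar}
Let $p$ be any prime and let $X\subset\overline{\F}_p^{\,n}$ be an irreducible closed variety. There are a power $q_0$ of $p$ and a constant $c>0$, depending on $X$, such that the following holds for every power $q$ of $q_0$. If $A=X(\F_q)$, then $4A-4A$ contains an $\F_p$-subspace of size at least $c|A|^2/|A-A|$. In particular, if $A$ has density $\delta$ in $\F_q^n$, then this subspace has codimension at most $2\log_p\delta^{-1}+O_X(1)$.
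\end{theorem}

These results fall short of the conjectures, which concern arbitrary dense sets. Also, we obtain no explicit value for $p_0$, and we do not treat small characteristic when $k\geq2$.

Tangent spaces and derivatives at a well-chosen point were used by Cohen and Moshkovitz~\cite{CM} to prove linear bounds for partition rank over large fields. There the set is multilinear from the outset, whereas our task is to create multilinearity one direction at a time. The geometric input, Lemma~\ref{tangent}, is the classical combination of Terracini's lemma with the linearity of Gauss fibres~\cite{GH,Zak}. The expansion about a base point in Proposition~\ref{fill} is a device used by Chen and Ye~\cite{ChenYe}. Theorem~\ref{smallchar} rests on the construction of subgroups from points at infinity, due to Peterzil and Steinhorn~\cite{PS} and developed over algebraically closed fields by Kamensky, Starchenko and Ye~\cite{KSY}.

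\boldSection{Preliminaries}

\noindent\textbf{Notation.} We prove Theorem~\ref{main} by passing to an ultraproduct of hypothetical counterexamples. Until the end of \S4, we fix a sequence of finite fields whose characteristics tend to infinity, a $k$-tuple of finite-dimensional vector spaces over each, and a non-principal ultrafilter. Limits and the words `almost all' refer to this ultrafilter. We write $\bF$ for the ultraproduct of the fields, which has characteristic zero, and $q$ for the size of a field in the sequence. We now use $G_1,\dots,G_k$ for the ultraproducts of the spaces, and put $G=G_1\times\dots\times G_k$. For $I\subset[k]$ we write $x_I=(x_i)_{i\in I}$.

The $G_i$ may be infinite-dimensional over $\bF$. By a \emph{polynomial} on a product of them we mean an ultraproduct of polynomials of bounded degree. Its restriction to a finite-dimensional subspace is a polynomial over $\bF$ in the usual sense. A subset of $\bF^m$ is \emph{definable} if it is given by a first-order formula in the language of rings, with parameters. Its \emph{measure} is the limit of the densities of the corresponding finite sets.

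We shall use three known results. The first is a standard consequence of the Lang--Weil estimate~\cite{LW}.

\begin{lemma}\label{lw}
Consider affine varieties and morphisms over $\F_q$ that are given by boundedly many polynomials of bounded degree in boundedly many variables. A variety of dimension $e$ has $O(q^e)$ rational points. If $T\to Y$ is a dominant morphism of geometrically irreducible varieties and $q$ is large, then the image of $T(\F_q)$ has size $\Omega(q^{\dim Y})$.
\end{lemma}

In particular, the $\bF$-points of a geometrically irreducible variety over $\bF$ are Zariski dense. Recall also that an irreducible variety with a smooth rational point is geometrically irreducible.

\begin{theorem}[Chatzidakis, van den Dries and Macintyre~\cite{CDM}]\label{cdm}
For every formula $\phi(x,y)$ in the language of rings, where $x$ and $y$ are tuples, there are a constant $C$ and a finite set of pairs $(e,\mu)$ with the following property. For every $\F_q$ and every parameter $b$, if the set $S=\{x:\phi(x,b)\}$ is non-empty, then $\big||S|-\mu q^e\big|\leq Cq^{e-1/2}$ for one of these pairs.
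\end{theorem}

The \emph{bias} of a multilinear form $\alpha$ is $\ex\chi(\alpha)$, where $\chi$ is any non-trivial additive character. The \emph{partition rank} of $\alpha$ is the least number of terms needed to write it as a sum of products of two multilinear forms in complementary non-empty sets of variables.

\begin{theorem}[Chen and Ye~\cite{ChenYe}]\label{ranks}
For $e\geq2$, an $e$-linear form over $\F_q$ with bias $q^{-r}$ has partition rank at most $C_er$, where $C_e$ depends only on $e$.
\end{theorem}

Any bound independent of the field would do here, such as the one in~\cite{Mrank}. The next lemma is a special case of the stabilizer theory of Hrushovski and Pillay~\cite{HP}. We give a direct proof.

\begin{lemma}\label{line}
If $S\subset\bF$ is definable and has positive measure $\mu$, then $2S-2S=\bF$.
\end{lemma}

\begin{proof}
Let $g=1_S*1_S$, where convolutions and inner products use averages. Put
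\[r(t)=\lim\langle g(\cdot+t),g\rangle,\qquad \rho(t)=\lim\|g(\cdot+t)-g\|_2.\]
Then $r(t)$ is the limit of $q^{-3}$ times the number of solutions of $s_1+s_2-s_3-s_4=t$ in $S$. By Theorem~\ref{cdm}, it takes finitely many values. Since $\rho(t)^2=2r(0)-2r(t)$, there is $\eta>0$ such that $\rho(t)<\eta$ implies $\rho(t)=0$.

By Parseval's identity, at most $16\eta^{-2}$ characters $\chi$ satisfy $|\widehat{1_S}(\chi)|\geq\eta/4$. By the pigeonhole principle, there is an integer $J$ such that for every $t$ we can find $1\leq j\leq J$ with $|\chi(jt)-1|\leq\eta/2$ for all of these characters. For this $j$,
\[\rho(jt)^2=\lim\sum_\chi|\widehat{1_S}(\chi)|^4|\chi(jt)-1|^2\leq\frac{\eta^2}4+\frac{\eta^2}4,\]
so $\rho(jt)=0$. As $\rho$ is subadditive, $\rho(J!\,t)=0$ for every $t$. Since $\bF$ has characteristic zero, $\rho$ vanishes identically. Hence $r(t)=r(0)\geq\mu^4>0$ for every $t$.
\end{proof}

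The last lemma of this section is the source of all the linear structure that we find.

\begin{lemma}\label{tangent}
Let $X,X'\subset\mathbb C^n$ be complex submanifolds such that the dimension of $N(x,x')=T_xX\cap T_{x'}X'$ is the same for all $x\in X$ and $x'\in X'$. Let $h$ be holomorphic on a convex open set $\Omega\supset X-X'$, and suppose that $h$ vanishes on $X-X'$. Then $h$ vanishes on $\Omega\cap(x-x'+N(x,x'))$ for all $x\in X$ and $x'\in X'$.
\end{lemma}

\begin{proof}
The spaces $N(x,x')$ vary continuously, so it is enough to treat a dense set of pairs. The difference map on $X\times X'$ has constant rank, so locally it is a submersion onto a submanifold $\Sigma$, with
\begin{equation}\label{terracini}T_{x-x'}\Sigma=T_xX+T_{x'}X'.\end{equation}
We may therefore assume that the Gauss map $\zeta\mapsto T_\zeta\Sigma$ has constant rank near $z=x-x'$.

We first recall why its fibre through $z$ is locally an affine subspace. Write $\Sigma$ as the graph of $f=(f_1,\dots,f_s)$, with $z$ lying over $t_0$. The map $\gamma=(\nabla f_1,\dots,\nabla f_s)$ is locally a submersion onto a manifold $\Theta$. Its fibre $Y$ through $t_0$ has tangent space $K=\bigcap_i\ker\nabla^2f_i(t_0)$. The function $t\cdot\nabla f_i-f_i$ has differential $t\cdot d(\nabla f_i)$, so it equals $\psi_i\circ\gamma$ for some holomorphic $\psi_i$ on $\Theta$. Therefore $t\cdot\xi_i=d\psi_i(\xi)$ for all $t\in Y$ and all $\xi=(\xi_1,\dots,\xi_s)\in T_{\gamma(t_0)}\Theta$. The right-hand side does not depend on $t$. The vectors $\xi_i$ that occur span $K^\perp$, since the Hessians are symmetric. Thus $Y\subset t_0+K$, and $Y$ is open in $t_0+K$ because the dimensions agree. Finally, $f$ is affine on $Y$, as its derivative is constant there.

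Now let $\Gamma=X\cap(z+X')$. Near $x$ this is a manifold with tangent space $N(x,x')$. If $x_1\in\Gamma$ is near $x$, then applying~\eqref{terracini} to $(x_1,x_1-z)$ gives $T_{x_1}X\subset T_z\Sigma$. Also $T_{x'}X'\subset T_z\Sigma$. Applying~\eqref{terracini} to $(x_1,x')$, we get $T_{x_1-x'}\Sigma=T_z\Sigma$. So near $z$ the manifold $\Gamma-x'$ lies in the Gauss fibre. Since that fibre is affine, it contains a neighbourhood of $z$ in $z+N(x,x')$. The lemma follows by analytic continuation.
\end{proof}

\boldSection{Straightening a variety in one direction}

A difference set of a variety is the projection of another variety, so we shall keep track of both. By a \emph{space} we mean a finite product of copies of $G_1,\dots,G_k$, and by a \emph{system} we mean a finite list of polynomials on a space.

Let $\Lambda=(\Lambda_1,\dots,\Lambda_k)$, where $\Lambda_i\leq G_i$ is finite-dimensional. Restricting every copy of $G_i$ to $\Lambda_i$ turns a system $\cE$ into a list of ordinary polynomials, which define an affine scheme $V_\Lambda(\cE)$ over $\bF$. A statement holds \emph{for large $\Lambda$} if it holds whenever the $\Lambda_i$ contain certain fixed finite-dimensional subspaces.

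A \emph{smooth pair} $(\cE,\cH,P)$ consists of a system $\cE$ on a space $E$, a system $\cH$ on a space $E\times E'$, and a common zero $P\in E\times E'$, such that the following hold for large $\Lambda$. Here $\pi$ is the projection to $E$.
\begin{itemize}
\item The scheme $V_\Lambda(\cE)$ is smooth at $\pi(P)$.
\item The morphism $\pi:V_\Lambda(\cE,\cH)\to V_\Lambda(\cE)$ is smooth at $P$.
\end{itemize}
It is a \emph{chart for} $A\subset G$ if $E=G$ and every common zero of $\cE$ and $\cH$ in $G\times E'$ projects into $A$. Only the length of $\cE$ will affect our bounds.

\begin{proposition}\label{step}
Let $(\cE,\cH,P)$ be a chart for $A$ and let $j\in[k]$. Write points of $G$ as $(x,y)$, where $x\in G_j$ and $y$ stands for the other coordinates. Then there are $a,a'\in G_j$ and a chart $(\cE',\cH',P')$ for $D_jA$, where $\cE'$ consists of the following four polynomials in $(z,y)\in G$ for each $f\in\cE$:
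\begin{equation}\label{four}
f(a,y),\quad f(a',y),\quad \partial_xf(a,y)(z-a+a'),\quad \partial_xf(a',y)(z-a+a').
\end{equation}
\end{proposition}

\noindent\textbf{Remark.} Here $\partial_xf(a,y)$ is the derivative in $x$, which is a linear form on $G_j$. The polynomials~\eqref{four} are affine in direction $j$, and they remain affine in any other direction in which $f$ is affine.

The proof has two stages. We first show that the base point of a smooth pair can be made generic, and then construct the new chart.

\medskip
\noindent\textbf{3.1. The base point can be made generic.}

\begin{lemma}\label{move}
Let $(\cE,\cH,P)$ be a smooth pair. Let $\lambda_1,\dots,\lambda_s$ be linear maps from $E$ to other spaces, each of whose coordinates is a coordinate of $E$ or a difference of two such coordinates. Then there is a point $Q$ such that $(\cE,\cH,Q)$ is a smooth pair and, for large $\Lambda$, the restriction of each $\lambda_i$ to $V_\Lambda(\cE)$ has constant rank near $\pi(Q)$.
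\end{lemma}

\begin{proof}
For large $\Lambda$, let $C_\Lambda$ be the unique irreducible component of $V_\Lambda(\cE,\cH)$ through $P$. It is geometrically irreducible, and it increases with $\Lambda$. At each point of $E\times E'$, consider the ranks of the $s+3$ linear maps
\[d(\cE,\cH),\qquad d\cE,\qquad d\cH|_{E'},\qquad d\cE|_{\ker\lambda_i}\quad(i\in[s]).\]
They are bounded by the number of polynomials. Choose $Q\in\bigcup_\Lambda C_\Lambda(\bF)$ so as to maximize their sum.

Let $\Lambda$ be so large that $Q\in C_\Lambda$ and that restricting to $\Lambda$ does not change these ranks at $Q$. By semicontinuity, the generic values of the restricted ranks on $C_\Lambda$ are at least their values at $Q$. The generic values are attained simultaneously at some $\bF$-point, since such points are dense. By maximality, all the ranks take their generic values at $Q$.

The first three ranks also take their generic values at $P$, because the smoothness conditions are open and determine these ranks. Thus the tangent space of $V_\Lambda(\cE,\cH)$ at $Q$ has dimension $\dim C_\Lambda$, so $Q$ is a smooth point. Likewise, $\pi(Q)$ lies on the component of $V_\Lambda(\cE)$ through $\pi(P)$, and it is a smooth point of $V_\Lambda(\cE)$. The kernel of the tangent map of $\pi$ has the same dimension at $Q$ as at $P$, so the tangent map is surjective and $\pi$ is smooth at $Q$. The last assertion follows because the remaining ranks are constant near $Q$ and smooth morphisms are open.
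\end{proof}

\noindent\textbf{3.2. The new chart.}

For a fixed $\Lambda$, our schemes and base points are defined over a finitely generated subfield of $\bF$, which embeds in $\mathbb C$. We may therefore check smoothness on the associated complex analytic germs, where the constant rank theorem is available. In particular, the scheme-theoretic fibres of a map of constant rank on a smooth variety are smooth.

\begin{proof}[Proof of Proposition~\ref{step}]
By Lemma~\ref{move}, we may assume that $(x,y)\mapsto y$ has constant rank on $V_\Lambda(\cE)$ near $\pi(P)$ for large $\Lambda$. Consider the doubled systems
\[\cE_2=\big(\cE(x,y),\cE(x',y)\big),\qquad \cH_2=\big(\cH(x,y,w),\cH(x',y,w')\big),\]
and put $W=V_\Lambda(\cE_2)$. Locally, $V_\Lambda(\cE)$ is a product of manifolds $Y\times U$, and the map to $y$ is the projection to the submanifold $Y$. Hence $W$ is locally $Y\times U\times U$ at the diagonal point given by $P$, so it is smooth there. The map $V_\Lambda(\cE_2,\cH_2)\to W$ is a composition of two base changes of $\pi$, so it too is smooth at the diagonal point. Thus the doubled systems form a smooth pair.

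Apply Lemma~\ref{move} to this pair. We obtain a base point $Q$, lying over $\omega_0=(a,a',y_0)$, such that for large $\Lambda$ the three maps
\[(x,x',y)\mapsto y,\qquad (x,x',y)\mapsto(x,x'),\qquad \sigma:(x,x',y)\mapsto(x-x',y)\]
have constant rank on $W$ near $\omega_0$. Define $\cE'$ by~\eqref{four}. Let $\cH'$ consist of $\cE_2$ and $\cH_2$ with $x$ replaced by $z+x'$, so that the auxiliary variables are $x',w,w'$. Let $P'$ be the point $Q$ written in these coordinates. It is a common zero of $\cE'$ and $\cH'$, and every zero of $\cH'$ projects into $D_jA$. It remains to check the two smoothness conditions for a fixed large $\Lambda$.

For $\omega=(x,x',y)\in W$, put
\[N(\omega)=\{u:\partial_xf(x,y)u=\partial_xf(x',y)u=0\text{ for all }f\in\cE\}.\]
The kernel of $d\sigma$ on $T_\omega W$ is $\{(u,u,0):u\in N(\omega)\}$, so $\dim N(\omega)$ is constant near $\omega_0$. The scheme $R$ defined by the equations $f(a,y)=f(a',y)=0$ is a fibre of the second map above, so it is smooth at $y_0$. The other equations of $\cE'$ say that $z-a+a'\in N(a,a',y)$, which is a linear system of constant rank on $R$ near $y_0$. Therefore $V'=V_\Lambda(\cE')$ is locally a vector bundle over $R$, and it is smooth at $\sigma(\omega_0)$.

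Near $\omega_0$, the map $\sigma$ is a submersion onto a submanifold germ $\Sigma$. We claim that the germ of $V'$ lies in $\Sigma$. Let $h$ be a holomorphic function on a small ball about $\sigma(\omega_0)$ that vanishes on $\Sigma$. Fix $y\in R$ close to $y_0$, and let $X$ and $X'$ be small neighbourhoods of $a$ and $a'$ in the scheme defined by $\cE(\cdot,y)$. Their product is open in a fibre of the first map above. So $X$ and $X'$ are smooth, and $T_xX\cap T_{x'}X'=N(x,x',y)$. Lemma~\ref{tangent} now shows that $h(a-a'+u,y)=0$ for every $u\in N(a,a',y)$ for which this point lies in the ball. This proves the claim.

Near $Q$, the composite $V_\Lambda(\cE_2,\cH_2)\to W\to\Sigma$ is a submersion. By the claim, $V_\Lambda(\cE',\cH')\to V'$ is locally its base change along the inclusion $V'\subset\Sigma$. It is therefore smooth at $P'$.
\end{proof}

\boldSection{From general varieties to multilinear varieties}

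Theorem~\ref{main} follows from Proposition~\ref{step} and two further propositions, which supply the first chart and make use of the last. In the first of them, $\delta$ denotes the density of the finite set corresponding to $A$.

\begin{proposition}\label{start}
Let $A\subset G$ be the non-empty zero set of a system. Then $A$ has a chart $(\cE,\cH,P)$ in which the number $L$ of polynomials in $\cE$ satisfies $L\leq\lceil\log_q\delta^{-1}\rceil$ for almost all terms of the sequence.
\end{proposition}

\begin{proposition}\label{fill}
Let $(\cE,\cH,P)$ be a chart for $A'\subset G$ in which every $f\in\cE$ is affine in each of the $k$ coordinates. Put $a=\pi(P)$ and write
\[f(a+x)=\sum_{\emptyset\neq I\subset[k]}f_I(x_I),\]
where $f_I$ is multilinear. Then the common zero set $B$ of all the forms $f_I$ is contained in $D_k^2\cdots D_1^2A'$.
\end{proposition}

\begin{proof}[Propositions~\ref{step}, \ref{start} and~\ref{fill} imply Theorem~\ref{main}]
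Suppose that the theorem fails for some $k$ and $M$. Take counterexamples whose characteristics tend to infinity, and let $A\subset G$ be their ultraproduct. Start with the chart from Proposition~\ref{start} and apply Proposition~\ref{step} for $j=1,\dots,k$.

This gives a chart for $D_k\cdots D_1A$ whose first system has $4^kL$ polynomials. For each $J\subset[k]$, exactly $2^kL$ of them were obtained by differentiating in the directions in $J$ and only substituting in the others. These are affine in each coordinate in $J$ and independent of the rest, so each contributes at most $2^{|J|}-1$ non-zero forms in Proposition~\ref{fill}. Thus $\cD A$ contains a multilinear variety of codimension at most
\[2^kL\sum_{J\subset[k]}(2^{|J|}-1)=(6^k-4^k)L.\]
Its defining forms are ultraproducts of multilinear forms. By \L o\'s's theorem, almost all of our counterexamples satisfy the conclusion of the theorem, which is a contradiction.
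\end{proof}

\begin{proof}[Proof of Proposition~\ref{start}]
We use the regularization procedure familiar from~\cite{GT,BhL}. It may greatly increase the number of polynomials, but this will not affect $L$.

Let $\cH$ be the system defining $A$. Call a homogeneous polynomial \emph{decomposable} if it is a finite sum of products of two homogeneous polynomials of positive degree. Start with the list of non-constant homogeneous parts of the members of $\cH$. Whenever a non-trivial linear combination of members of the same degree is decomposable, replace one member that occurs in it by the factors in a decomposition. Each step replaces a polynomial by finitely many of lower degree, so the process stops. We obtain $\Phi=(\Phi_1,\dots,\Phi_m):G\to\bF^m$ such that every member of $\cH$ is a polynomial in $\Phi$, and such that the top homogeneous part of $\lambda\cdot\Phi$ is not decomposable for any non-zero $\lambda\in\bF^m$.

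Let $g=\lambda\cdot\Phi$ have degree $e\geq2$, and let $\alpha$ be the $e$-linear form obtained by differencing $g$ in $e$ directions. The top part of $g$ is $\alpha(x,\dots,x)/e!$, so the partition rank of $\alpha$ tends to infinity. By Theorem~\ref{ranks} and \L o\'s's theorem, for each fixed $C$ and almost all terms of the sequence, we have $\operatorname{bias}\alpha\leq q^{-C}$ for all such $\lambda$. Repeated use of the Cauchy--Schwarz inequality gives
\[\Big|\ex_x\chi(g(x))\Big|^{2^e}\leq\operatorname{bias}\alpha,\qquad
\mathbb P_x\big(dg(x)=0\big)^{2^{e-1}}=\Big(\ex_{x,u}\chi(dg(x)u)\Big)^{2^{e-1}}\leq\operatorname{bias}\alpha.\]
When $e=1$, both left-hand sides are zero. Take $C$ large and sum over $\lambda$. Fourier inversion shows that every fibre of $\Phi$ has density $(1+o(1))q^{-m}$, while the set on which $d\Phi$ is not surjective has density $o(q^{-m})$. In particular, every fibre contains a point where $d\Phi$ is surjective.

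We have $A=\Phi^{-1}(S)$, where $S\subset\bF^m$ is the set of rational zeros of finitely many polynomials. Let $Y$ be a component of largest dimension of the Zariski closure of $S$, and let $L=m-\dim Y$. By Lemma~\ref{lw}, $\delta=O(q^{-L})$. Hence $L\leq\log_q\delta^{-1}+o(1)$, which gives the required bound as $L$ is an integer.

The points of $S$ on $Y$ are dense in $Y$, so we may choose one, $b$, at which $Y$ is smooth. Choose polynomials $g_1,\dots,g_L$ that have independent differentials at $b$ and cut out $Y$ near $b$. Choose $a\in\Phi^{-1}(b)$ with $d\Phi(a)$ surjective, and put $\cE=(g_1\circ\Phi,\dots,g_L\circ\Phi)$. For large $\Lambda$, the scheme $V_\Lambda(\cE)$ is smooth at $a$, and the members of $\cH$ vanish on it near $a$. Thus $(\cE,\cH,a)$ is a chart for $A$, with no auxiliary variables.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{fill}]
Fix $x\in B$, and take $\Lambda$ large, with $x_i\in\Lambda_i$ for each $i$. Every $f\in\cE$ vanishes identically on the image of
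\[\gamma(t_1,\dots,t_k)=(a_1+t_1x_1,\dots,a_k+t_kx_k).\]
So $\gamma$ is a morphism from affine space $\mathbb A^k$ to $V_\Lambda(\cE)$, with $\gamma(0)=a$. The base change of $\pi$ along $\gamma$ is smooth at the rational point $(0,P)$. Hence the component through that point is geometrically irreducible and dominates $\mathbb A^k$. By Lemma~\ref{lw}, the image $S_0\subset\bF^k$ of its rational points is a definable set of positive measure. By the definition of a chart, $\gamma(S_0)\subset A'$.

We define sets $S_j\subset\bF^{k-j}$ inductively. Let $S_j$ consist of those $(t_{j+1},\dots,t_k)$ for which the slice $S=\{t_j:(t_j,\dots,t_k)\in S_{j-1}\}$ satisfies $2S-2S=\bF$. Then $S_j$ is definable, and it has positive measure by averaging and Lemma~\ref{line}. Taking $1\in2S-2S$ at each step, we find that
\[(x_1,\dots,x_j,\ a_{j+1}+t_{j+1}x_{j+1},\dots,a_k+t_kx_k)\in D_j^2\cdots D_1^2A'\]
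for every $(t_{j+1},\dots,t_k)\in S_j$. The case $j=k$ gives $x\in D_k^2\cdots D_1^2A'$, as required.
\end{proof}

\boldSection{The linear case in small characteristic}

The following proposition takes the place of Lemma~\ref{tangent}. The subgroup in it is a stabilizer of the kind studied in~\cite{PS,KSY}.

\begin{proposition}\label{infinity}
Let $\kappa$ be an algebraically closed field and let $\Gamma\subset\kappa^n$ be an irreducible closed variety of dimension $e$. Then the Zariski closure of $\Gamma-\Gamma$ contains a connected algebraic subgroup of $(\kappa^n,+)$ of dimension $e$.
\end{proposition}

\begin{proof}
Let $K=\kappa((t^{\mathbb R}))$ be the field of Hahn series. It is algebraically closed, with valuation $v$, valuation ring $\mathcal O$ and residue field $\kappa$. We use two standard facts.
\begin{itemize}
\item[(i)] If $V\subset K^n$ is closed and irreducible of dimension $e$, then the reduction of $V\cap\mathcal O^n$ is closed in $\kappa^n$, and it is either empty or of pure dimension $e$~\cite[II.8]{Mumford}.
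\item[(ii)] An isomorphism between two valued subfields of $K$ preserves the truth in $K$ of first-order formulae in the language of valued fields. This is quantifier elimination for algebraically closed valued fields~\cite{Robinson}.
\end{itemize}

After reordering, the first $e$ coordinates form a transcendence basis of $\kappa(\Gamma)$. Choose positive reals $\theta_1,\dots,\theta_e$ that are linearly independent over $\mathbb Q$, and let
\[\mathcal B=\{a\in\Gamma(K):v(a_i)=-\theta_i\text{ for all }i\in[e]\}.\]
This set is non-empty, since the embedding $x_i\mapsto t^{-\theta_i}$ of $\kappa(x_1,\dots,x_e)$ in $K$ extends to $\kappa(\Gamma)$. If $a\in\mathcal B$, then distinct monomials in $a_1,\dots,a_e$ have distinct valuations. So $a$ is a generic point of $\Gamma$, and it induces a valuation $v_a$ on $\kappa(\Gamma)$ whose restriction to $\kappa(x_1,\dots,x_e)$ is independent of $a$. A valuation has only finitely many extensions to a finite field extension, so there are only finitely many possibilities for $v_a$.

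For $a\in\mathcal B$, let $W(a)\subset\kappa^n$ be the reduction of $(\Gamma(K)-a)\cap\mathcal O^n$. It contains $0$, so by (i) it is closed and of dimension $e$. A point $w\in\kappa^n$ belongs to $W(a)$ exactly when some $b\in\Gamma(K)$ satisfies $v(b_i-a_i-w_i)>0$ for all $i$. Therefore, by (ii), $W(a)$ depends only on $v_a$.

Fix $a\in\mathcal B$ and put $W=W(a)$. If $w\in W$ and $b$ is as above, then $b\in\mathcal B$, because adding an element of $\mathcal O$ does not change a negative valuation. Moreover, $W(b)=W-w$. So there are only finitely many distinct translates $W-w$ with $w\in W$. It follows that $W$ is covered by finitely many cosets of its stabilizer $H=\{h:W+h=W\}$. This is a closed subgroup, and $H\subset W$ since $0\in W$. Thus $\dim H=e$.

Finally, a polynomial over $\kappa$ that vanishes on $\Gamma-\Gamma$ also vanishes on $\Gamma(K)-\Gamma(K)$, and hence on $W$. So the identity component of $H$ is the required subgroup.
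\end{proof}

The subgroup just found need not meet $\Gamma-\Gamma$ itself in a dense set. We get around this by applying the proposition to a general fibre of the difference map.

\begin{proof}[Proof of Theorem~\ref{smallchar}]
Let $Z$ be the Zariski closure of $X-X$, and let $\sigma:X\times X\to Z$ be the difference map. By Chevalley's theorem, $X-X$ contains a dense open subset $Z^0$ of $Z$. Choose $z\in Z^0$, and let $\Gamma$ be an irreducible component of $X\cap(X+z)$. This intersection is isomorphic to $\sigma^{-1}(z)$, so
\[\dim\Gamma\geq2\dim X-\dim Z.\]
If $x_1,x_2\in\Gamma$, then $z+x_1-x_2=x_1-(x_2-z)\in X-X$. By Proposition~\ref{infinity}, there is therefore a connected algebraic subgroup $H$ of dimension $\dim\Gamma$ with $z+H\subset Z$.

The coset $z+H$ is irreducible and meets $Z^0$. Hence some irreducible component $T$ of $\sigma^{-1}(z+H)$ dominates it. Choose $q_0$ large, and such that $X$, $z$, $H$ and $T$ are defined over $\F_{q_0}$. Let $q$ be a power of $q_0$. From now on, implied constants depend only on these choices, and thus on $X$.

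By Lemma~\ref{lw}, the set $S=\sigma(T(\F_q))\subset A-A$ has density $\Omega(1)$ in $z+H(\F_q)$. Bogolyubov's lemma says that if $S$ has density $\beta$ in a coset of a finite vector space over $\F_p$, then $2S-2S$ contains a subspace of codimension $O(\beta^{-2})$ in that space. Hence $4A-4A$ contains a subspace of size $\Omega(q^{\dim H})$.

Lemma~\ref{lw} also gives $|A|=O(q^{\dim X})$ and $|A-A|=\Omega(q^{\dim Z})$. Therefore
\[q^{\dim H}\geq q^{2\dim X-\dim Z}=\Omega\big(|A|^2/|A-A|\big).\]
The bound on the codimension follows from $|A-A|\leq q^n$.
\end{proof}

\end{document}
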